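\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wtilde}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\square$\medskip}

\title{Symplectic rational blowdowns from one equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Symington's theorem that the rational blowdown
of Fintushel and Stern is a symplectic operation, and we compute the change in
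volume. The rational ball is a cyclic quotient of an explicit hypersurface in
$\bC^3$. It is symplectic by Euler's identity, and an explicit change of
coordinates identifies its collar with the region to which it must be glued.
\end{abstract}

The difficulty in making a smooth surgery symplectic usually lies in matching
two symplectic forms along the gluing region. In this paper we consider the
rational blowdown of Fintushel and Stern~\cite{FS}, which trades a neighborhood
$C_n$ of a chain of spheres for a rational homology ball $B_n$.
Symington~\cite{Sy1} proved that the forms can be matched, and deduced that
several families of exotic $4$-manifolds are symplectic. We show that the
matching can be done by two short computations.

Earlier proofs follow three routes. The original one~\cite{Sy1} takes the
symplectic ball from a ruled surface. It determines the form near the boundary
by a neighborhood theorem for intersecting surfaces, treats $n=2$ separately by
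the symplectic sum~\cite{Go}, and controls the volume through the
classification of symplectic $4$-manifolds containing a positive sphere. The
second route~\cite{Sy2,Sy3}, presented in the book~\cite{Ev}, reduces the
surgery to a picture. The picture rests on the theory of almost toric
fibrations: one needs the affine structure around a nodal fiber, and the fact
that the base determines the fibration near the boundary. The third
route~\cite{GS,PS} applies to far more general configurations. It glues along
convex boundaries~\cite{Et} after identifying two contact structures by means
of open books.

Our proof uses none of these tools, nor Moser's method. The ball is a piece of
the hypersurface
\[
xy-z^n=\chi(\rho),\qquad
\rho=\frac{\pi}{n}\left(|x|^2+(n-1)|y|^2+|z|^2\right),
\]
divided by the $n$th roots of unity, where $\chi$ is any non-increasing cutoff
function. The choice of $\rho$ does two jobs. Its gradient is a multiple of the
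Euler field of $xy-z^n$, which makes the hypersurface symplectic with no
estimate. And where $\chi$ vanishes, $\rho$ is the height coordinate in the
moment polygon of $C_n$, so the ball fits as soon as $\chi$ is cut off below
the spheres.

Several of the ideas are borrowed. The placement of the polygon of $C_n$ in a
wedge is Symington's~\cite{Sy1}. The quotient of $\{xy-z^n={\rm const}\}$ is
the standard smoothing of a Wahl singularity~\cite{Wa,KSB}, and its relation to
the rational blowdown is well known (see~\cite{LM,Ev}). The closest precedent
for our hypersurface is due to Seidel~\cite[Lemma~4.9]{Se}, who cuts off the
equation of a Milnor fiber using the Euclidean norm and obtains a symplectic
manifold when the constant is small enough. To recognize the ball we use
Milnor's projection of a fiber to a sphere~\cite{Mi} and a weighted projective
compactification familiar in algebraic geometry (see~\cite{Ha}). Our
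contribution is the use of $\rho$ and the resulting direct proof.

We state the theorem in Section~\ref{blowdown.sec} and recall the definition of
the model for $C_n$ in Section~\ref{bdy.sec}. The ball is built in
Section~\ref{model.sec} and glued in Section~\ref{proof.sec}. No result
of~\cite{Sy1} is assumed.

We write $\mu_k$ for the group of $k$th roots of unity. The standard form on
$\bC^k$ is $\om_0=d\lambda$, where $\lambda=\frac12\sum|w_j|^2\,d\arg w_j$.
Volumes are computed with $\frac12\om^2$.

\section{The symplectic rational blowdown}\label{blowdown.sec}

Fix $n\ge2$. The manifold $C_n$ is the linear plumbing of spheres
$S_1,\dots,S_{n-1}$ with self-intersections $-(n+2),-2,\dots,-2$. For each
choice of areas $a_1,\dots,a_{n-1}>0$ it has a model symplectic form
$\om_{C_n}$, described in Example~\ref{chain.ex}.

Let $F_{n-1}$ be the ruled surface with a holomorphic section $\Sigma_-$ of
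square $-(n-1)$, and let $\Sigma_+$ be a holomorphic section meeting $\Sigma_-$
once, transversely (so that its square is $n+1$). The smooth manifold $B_n$ is
the complement of an open regular neighborhood of $\Sigma_+\cup\Sigma_-$. It is
a rational homology ball with the same boundary as
$C_n$~\cite[Lemma~2.1]{FS}.

\begin{defn}
Let $(M,\om)$ be a closed symplectic $4$-manifold, let
$\psi:(C_n,\om_{C_n})\hookrightarrow(M,\om)$ be a symplectic embedding, and put
$M^-=M-\psi(\cup S_i)$. A closed symplectic manifold $(\wtilde M,\tilde\om)$ is
a {\bf symplectic rational blowdown} of $M$ along these spheres if $\wtilde M$
is obtained by gluing a rational homology ball to the end of $M^-$ and
$(M^-,\tilde\om)$ is symplectomorphic to $(M^-,\om)$.
\end{defn}

\begin{thm}[Symington~\cite{Sy1}]\label{blowdown.thm}
For every symplectic embedding
$\psi:(C_n,\om_{C_n})\hookrightarrow(M,\om)$ there are a symplectic form on
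$B_n$ and a symplectic gluing map $\vphi$ for which
$\wtilde M=M^-\cup_\vphi B_n$ is a symplectic rational blowdown. Moreover,
every symplectic rational blowdown along these spheres, whichever rational ball
it uses, satisfies
\[
\vol\wtilde M=\vol M+\area\Delta,
\]
where $\Delta$ is the polygon of Example~\ref{chain.ex}, which depends only on
$a_1,\dots,a_{n-1}$.
\end{thm}

Note that the areas are arbitrary and that the neighborhood $C_n$ may be
arbitrarily thin.

\section{Symplectic boundary reduction}\label{bdy.sec}

Give $\bR^2\times T^2$ the form $dp\wedge dq$, with $q_1,q_2$ defined mod $1$.
Let $R\subset\bR^2$ be a convex polygonal region with edges of rational slope.
Its boundary reduction $X(R)$ is obtained from $R\times T^2$ by collapsing,
over each edge, the circles in the direction normal to that
edge~\cite{Le,Sy1}. In integral affine coordinates in which $R$ is locally
$\{p_1\ge0\}$, the smooth structure is defined by taking
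$\sqrt{p_1/\pi}\,e^{2\pi iq_1}$ as a complex coordinate. At a vertex modeled on
$\{p_1,p_2\ge0\}$ one does this in both variables.

For $U\subset R$ we write $X(U)$ for the part of $X(R)$ lying over $U$. Its
volume is the area of $U$. The construction is local, so a relatively open
subset common to two regions defines the same symplectic manifold in both.

\begin{example}\label{wedge.ex}\rm
{\bf The wedge.}
Let $W=\{p_1\ge0,\ n^2p_2\ge(n-1)p_1\}$ and $V=X(W-0)$. The group $\mu_{n^2}$
acts freely on $\bC^2-0$ by $\zeta(u,v)=(\zeta u,\zeta^{n-1}v)$. The polar
coordinates
\[
\begin{array}{ll}
p_1=\pi|v|^2, & 2\pi q_1=\arg v-(n-1)\arg u,\\[3pt]
p_2=\frac{\pi}{n^2}\left(|u|^2+(n-1)|v|^2\right),\quad & 2\pi q_2=n^2\arg u
\end{array}
\]
identify $V$ with $(\bC^2-0,\om_0)/\mu_{n^2}$. Indeed, $p\cdot dq=\lambda$, and
the homomorphism of tori $(\arg u,\arg v)\mapsto q$ has kernel $\mu_{n^2}$. The
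two edges are defined by the primitive linear functions $p_1=\pi|v|^2$ and
$n^2p_2-(n-1)p_1=\pi|u|^2$, and the complex coordinates along them are $v$ and
$u$, up to a smooth phase.
\end{example}

\begin{example}\label{chain.ex}\rm
{\bf The chain.}
For $1\le i\le n$ let $r_i=\big(1+(i-1)(n+1),\,i-1\big)$. The slopes of these
vectors increase from $r_1=(1,0)$ to $r_n=(n^2,n-1)$. Put
\[
h=\frac1{n^2}\sum_{i=1}^{n-1}(n-i)a_i,\qquad
t_1=(0,h),\qquad t_{i+1}=t_i+a_ir_i\quad(1\le i\le n-1).
\]
The function $n^2p_2-(n-1)p_1$ takes the value $-(n-i)$ on $r_i$, so it
vanishes at $t_n$. Thus the broken line $\Gamma=t_1t_2\cdots t_n$ runs from one
edge of $W$ to the other. It divides $W$ into a compact polygon $\Delta$, with
vertices $0,t_1,\dots,t_n$, and a closed unbounded convex region $R$ on which
$p_2\ge h>0$. Each ray in $W$ from the origin meets $\Gamma$ exactly once.

By definition, $(C_n,\om_{C_n})$ is $X(U)$ for a neighborhood $U$ of $\Gamma$
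in $R$, and $S_i$ is the sphere over the edge $t_it_{i+1}$. (This is the model
of~\cite{Sy1}, translated upward by $h$.) Since $R-\Gamma=W-\Delta$, the
complement of the spheres in $C_n$ is a subset of $V$.
\end{example}

\section{Model hypersurfaces}\label{model.sec}

Let $\bC^*$ act on $\bC^3$ by $s\cdot(x,y,z)=(sx,s^{n-1}y,sz)$, and set
\[
f=xy-z^n,\qquad \rho=\frac{\pi}{n}\left(|x|^2+(n-1)|y|^2+|z|^2\right).
\]
Then $f(s\cdot w)=s^nf(w)$, and $df$ vanishes only at the origin. The subgroup
$\mu_n$ acts freely on $\bC^3-0$ and preserves $f$, $\rho$ and $\om_0$. The
gradient $\nabla\rho=\frac{2\pi}{n}(x,(n-1)y,z)$ is $\frac{2\pi}n$ times the
generator of the action of $\bR_{>0}$, so Euler's identity reads
\begin{equation}\label{euler.eq}
df(\nabla\rho)=2\pi f.
\end{equation}

We first find action-angle coordinates on the cone $Y_0=\{f=0\}-0$.

\begin{prop}\label{cone.prop}
There is a symplectomorphism from $(Y_0,\om_0)/\mu_n$ to $V$ under which $\rho$
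corresponds to $p_2$.
\end{prop}

\begin{proof}
The map $\nu(u,v)=(u^n,v^n,uv)$ is a holomorphic immersion of $\bC^2-0$ onto
$Y_0$. Its fibers are the orbits of $\mu_n\subset\mu_{n^2}$, and
$\nu(\zeta(u,v))=\zeta^n\cdot\nu(u,v)$. So it induces a diffeomorphism
$(\bC^2-0)/\mu_{n^2}\to Y_0/\mu_n$. We have
\[
\nu^*\lambda=\tfrac12\left(n|u|^{2n}+|uv|^2\right)d\arg u
+\tfrac12\left(n|v|^{2n}+|uv|^2\right)d\arg v=\Phi^*\lambda,
\]
where $\Phi$ is the smooth, $\mu_{n^2}$-equivariant self-map of $\bC^2-0$ given
by
\[
\Phi(u,v)=\left(u\sqrt{n|u|^{2n-2}+|v|^2},\ v\sqrt{n|v|^{2n-2}+|u|^2}\right).
\]
The form $\Phi^*\om_0=\nu^*\om_0$ is non-degenerate, so $\Phi$ is a local
diffeomorphism. It is proper because $|\Phi|^2=n|u|^{2n}+2|uv|^2+n|v|^{2n}$.
Hence it is a covering, and it is a diffeomorphism since $\bC^2-0$ is simply
connected. By Example~\ref{wedge.ex}, $\Phi\circ\nu^{-1}$ induces a
symplectomorphism $Y_0/\mu_n\to V$. Substitution gives
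$p_2\circ\Phi=\rho\circ\nu$.
\end{proof}

Now let $\eps>0$, and let $\chi:\bR\to[0,\infty)$ be any smooth non-increasing
function whose zero set is $[\eps,\infty)$. Define
\[
Y=\{f=\chi(\rho)\}\subset\bC^3 .
\]
This set is $\mu_n$-invariant, misses the origin, and coincides with $Y_0$
where $\rho\ge\eps$.

\begin{prop}\label{sympl.prop}
$Y$ is a smooth symplectic submanifold of $(\bC^3,\om_0)$.
\end{prop}

\begin{proof}
Let $\xi=\nabla\re f$, which is nowhere zero on $Y$. The set $Y$ is cut out by
the functions $\re f-\chi(\rho)$ and $\im f$, whose gradients are
$\xi-\chi'\nabla\rho$ and $i\xi$. By~(\ref{euler.eq}), on $Y$ we have
$\langle\nabla\rho,\xi\rangle=2\pi\re f=2\pi\chi$. Therefore
\[
\om_0(\xi-\chi'\nabla\rho,\ i\xi)=\langle\xi-\chi'\nabla\rho,\ \xi\rangle
=|\xi|^2-2\pi\chi\chi'>0 .
\]
So the two gradients span a symplectic plane $\Pi$. Hence $Y$ is smooth, and
its tangent space, the $\om_0$-orthogonal complement of $i\Pi$, is symplectic.
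\end{proof}

What remains is smooth topology. Write $Y_{\le c}$ for the compact set
$Y\cap\{\rho\le c\}$.

\begin{prop}\label{ball.prop}
$Y_{\le\eps}/\mu_n$ is diffeomorphic to $B_n$.
\end{prop}

\begin{proof}
By~(\ref{euler.eq}), $\nabla\rho$ is tangent to $Y_0$, so the map $(\rho,f)$ is
a submersion along the compact set $\{\rho=\eps,\,f=0\}$. For $c<\eps$ close to
$\eps$ it is therefore a submersion on
$\{c\le\rho\le\eps,\ |f|\le\chi(c)\}$. It follows that $Y_{\le\eps}/\mu_n$ is
$Y_{\le c}/\mu_n$ with a collar attached. It also follows that, in the
ellipsoid $E=\{\rho=c\}$, the set $T=\{|f|<\chi(c)\}$ is an $S^1$-invariant
tubular neighborhood of $\{f=0\}$.

Let $w\in E$ with $f(w)$ real and positive. For $s>0$ the function
$s^nf(w)-\chi(\rho(s\cdot w))$ has positive derivative, and it goes from
$-\chi(0)$ to $+\infty$. Its unique zero $s(w)$ is smooth in $w$, and
$s(w)\le1$ exactly when $f(w)\ge\chi(c)$. Thus $w\mapsto s(w)\cdot w$ is a
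diffeomorphism from $\{w\in E: f(w)\in[\chi(c),\infty)\}$ to $Y_{\le c}$. Each
$S^1$-orbit on which $f\ne0$ meets $\{f\in\bR_{>0}\}$ transversely in one
$\mu_n$-orbit, so
\[
Y_{\le c}/\mu_n\ \cong\ (E-T)/S^1 .
\]

Now $E/S^1$ is the weighted projective plane $\bP(1,n-1,1)$. Away from the
point $o=[0:1:0]$, the projection to $[x:z]$ makes it the line bundle of degree
$n-1$ over $\bC P^1$, with fiber coordinate $y$. So it is $F_{n-1}$ with the
section at infinity $\Sigma_-$ collapsed to $o$. The curve $\{f=0\}$ is the
graph of the meromorphic section $y=z^n/x$. This has a single simple pole, so
its closure in $F_{n-1}$ is a section $\Sigma_+$ as in
Section~\ref{blowdown.sec}. Near $o$, in the orbifold coordinates $(f,z)$, the
set $T/S^1$ is a bidisk modulo $\mu_{n-1}$, whose preimage in $F_{n-1}$ is a
disk bundle over $\Sigma_-$. The rest of $T/S^1$ is a normal disk bundle over
the rest of $\Sigma_+$. Hence the preimage of $T/S^1$ is a regular neighborhood
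of $\Sigma_+\cup\Sigma_-$, and $(E-T)/S^1$ is $B_n$.
\end{proof}

\section{Proof of Theorem~\ref{blowdown.thm}}\label{proof.sec}

\begin{proof}
We keep the notation of Example~\ref{chain.ex}. Choose a smooth arc $\gamma$ in
$R-\Gamma$ that joins the two edges of $W$ and is transverse to the rays from
the origin. Let $\Omega\supset\Delta$ be the compact part of $W$ that it cuts
off. Since $\Gamma$ meets each ray once, $\gamma$ can be taken as close to
$\Gamma$ as we like, so we may assume $\Omega\cap R\subset U$. Let
$N\subset C_n$ be the compact neighborhood of the spheres lying over
$\Omega\cap R$. Then $N-\cup S_i=X(\Omega-\Delta)$.

Construct $Y$ with any $\eps<h$. By Propositions~\ref{sympl.prop}
and~\ref{cone.prop}, $Y/\mu_n$ is a symplectic manifold whose part
$\{\rho\ge\eps\}$ is identified with $V\cap\{p_2\ge\eps\}$. Inside it, let
\[
B=(Y_{\le\eps}/\mu_n)\ \cup\ X(\Omega\cap\{p_2\ge\eps\}).
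\]
The dilations of $\bC^2$ act on $V$ and cover dilations of $W$, which shows
that the second piece is a collar. So $B\cong B_n$ by
Proposition~\ref{ball.prop}.

Because $p_2\ge h>\eps$ on $R$, the ball $B$ contains $X(\Omega-\Delta)$ as a
collar of its boundary. Let $\vphi$ be the restriction of $\psi$ to this set.
Then
\[
\wtilde M=M^-\cup_\vphi B=\big(M-\Int\psi(N)\big)\cup_{\partial}B
\]
is a closed manifold. It is covered by the open sets $M^-$ and $\Int B$, whose
symplectic forms agree on the overlap. It is therefore a symplectic rational
blowdown.

For the volume, let $(\wtilde M,\tilde\om)$ be any symplectic rational blowdown
along the spheres, with rational ball $B'$. Use the given symplectomorphism to
regard $(M^-,\om)$ as a subset of $\wtilde M$. The set $\wtilde M-\Int B'$ is a
compact subset of $M^-$, so we may choose $\gamma$ so that $\psi(N)$ misses it.
Then $\wtilde N=\wtilde M-(M-\psi(N))$ is a compact submanifold of $B'$ with
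boundary $L=X(\gamma)$. As $H^2(B';\bR)=0$, we have $\tilde\om=d\beta$ on
$\wtilde N$. On $L$ the form $\beta-\lambda$ is closed, so
$(\beta-\lambda)\wedge d\lambda$ is exact. Applying Stokes' theorem first in
$\wtilde N$ and then in $\bC^2/\mu_{n^2}$ gives
\[
\vol\wtilde N=\frac12\int_L\beta\wedge d\lambda
=\frac12\int_L\lambda\wedge d\lambda=\area\Omega .
\]
Since $\vol N=\area(\Omega\cap R)$, we conclude that
$\vol\wtilde M-\vol M=\area\Delta$.
\end{proof}

\begin{rmk}\rm
For $n=2$ the polygon $\Delta$ is the triangle with vertices $(0,0)$,
$(0,a_1/4)$ and $(a_1,a_1/4)$. Its area $a_1^2/8$ is the volume of a $\bC P^2$
in which a conic has area $a_1$. This agrees with Gompf's description~\cite{Go}
of this case as a symplectic sum with $\bC P^2$.
\end{rmk}

\begin{rmk}\rm
The construction also applies to the chains with boundary $L(n^2,nm-1)$, for
coprime $n>m\ge1$, which were treated in~\cite{Sy2}. Replace $n-1$ by $nm-1$ in
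Example~\ref{wedge.ex}, and use the weights $(1,nm-1,m)$ both in the action on
$\bC^3$ and in $\rho$. The right side of~(\ref{euler.eq}) becomes $2\pi mf$.
The proofs of Propositions~\ref{cone.prop} and~\ref{sympl.prop}, the gluing and
the volume computation are otherwise unchanged. The map $w\mapsto s(w)\cdot w$
identifies the ball with the quotient by $\mu_n$ of the Milnor fiber of
$xy-z^n$, which is the rational ball used in the generalized
blowdown~\cite{LM}.
\end{rmk}

\begin{thebibliography}{KSB}

\bibitem[Et]{Et} J.~Etnyre, Symplectic convexity in low-dimensional topology,
{\it Topology Appl.} {\bf 88} (1998), 3--25.

\bibitem[Ev]{Ev} J.~D.~Evans, {\it Lectures on Lagrangian torus fibrations},
Cambridge University Press, 2023; arXiv:2110.08643.

\bibitem[FS]{FS} R.~Fintushel and R.~Stern, Rational blowdowns of smooth
$4$-manifolds, {\it J. Differential Geom.} {\bf 46} (1997), 181--235;
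arXiv:alg-geom/9505018 (whose numbering we follow).

\bibitem[GS]{GS} D.~Gay and A.~Stipsicz, Symplectic surgeries and normal
surface singularities, {\it Algebr. Geom. Topol.} {\bf 9} (2009), 2203--2223.

\bibitem[Go]{Go} R.~Gompf, A new construction of symplectic manifolds,
{\it Ann. of Math.} {\bf 142} (1995), 527--595.

\bibitem[Ha]{Ha} P.~Hacking, Exceptional bundles associated to degenerations of
surfaces, {\it Duke Math. J.} {\bf 162} (2013), 1171--1202.

\bibitem[KSB]{KSB} J.~Koll\'ar and N.~Shepherd-Barron, Threefolds and
deformations of surface singularities, {\it Invent. Math.} {\bf 91} (1988),
299--338.

\bibitem[LM]{LM} Y.~Lekili and M.~Maydanskiy, The symplectic topology of some
rational homology balls, {\it Comment. Math. Helv.} {\bf 89} (2014), 571--596.

\bibitem[Le]{Le} E.~Lerman, Symplectic cuts, {\it Math. Res. Lett.} {\bf 2}
(1995), 247--258.

\bibitem[Mi]{Mi} J.~Milnor, {\it Singular points of complex hypersurfaces},
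Princeton University Press, 1968.

\bibitem[PS]{PS} H.~Park and A.~Stipsicz, Smoothings of singularities and
symplectic surgery, {\it J. Symplectic Geom.} {\bf 12} (2014), 585--597.

\bibitem[Se]{Se} P.~Seidel, Graded Lagrangian submanifolds, {\it Bull. Soc.
Math. France} {\bf 128} (2000), 103--149; arXiv:math/9903049 (whose numbering
we follow).

\bibitem[Sy1]{Sy1} M.~Symington, Symplectic rational blowdowns,
{\it J. Differential Geom.} {\bf 50} (1998), 505--518; arXiv:math/9802079.

\bibitem[Sy2]{Sy2} M.~Symington, Generalized symplectic rational blowdowns,
{\it Algebr. Geom. Topol.} {\bf 1} (2001), 503--518.

\bibitem[Sy3]{Sy3} M.~Symington, Four dimensions from two in symplectic
topology, {\it Proc. Sympos. Pure Math.} {\bf 71} (2003), 153--208.

\bibitem[Wa]{Wa} J.~Wahl, Smoothings of normal surface singularities,
{\it Topology} {\bf 20} (1981), 219--246.

\end{thebibliography}

\end{document}
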